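\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\newtheorem{myth}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{mydef}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Put-Call Parity, time consistency and the limits of non-linear pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a one-period market, the monotone pricing rules that satisfy the Put-Call Parity are the Choquet integrals, so the parity leaves room for bid-ask spreads. We determine which of these rules are time consistent. The filtration is any right-continuous one, and neither convexity nor a reference probability is assumed. Under the Fatou property, the time-consistent rules are exactly those with three phases: they are linear before a stopping time, take a single Choquet step at that time, and are purely ordinal afterwards. We then impose the parity on European claims only. For continuous, time-consistent, sublinear rules and a diffuse underlying, the largest violation of the parity is exactly half of a bid-ask spread. In diffusion models with non-negative spreads, the parity forces the pricing equation to be, at each point, either linear or a geometric equation such as mean curvature flow.

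\medskip\noindent
{\sc Keywords:} Asset Pricing, Choquet pricing, Put-Call Parity, Time Consistency, Bid-Ask Spreads, Non-linear Expectations.

\medskip\noindent
{\sc JEL Classification Number:} G12, G13, D81.
\end{abstract}

\section{Introduction}\label{sec:intro}

Without frictions, prices are expectations under a risk-neutral probability, and the theory reads the same with one trading date or with many, see Harrison and Kreps \cite{HK}. With frictions, the parity between puts and calls has been proposed as a substitute for linearity. Chateauneuf, Kast and Lapied \cite{CKL} introduced Choquet pricing rules, and Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM} derived them from the Put-Call Parity (PCP). Bastianello, Chateauneuf and Cornet \cite{BCC} showed that PCP and monotonicity suffice. They also found that, among the parities they compare, PCP is the one that can coexist with bid-ask spreads and the absence of arbitrage. Cornet \cite{Cornet} pursues the analysis of arbitrage.

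These are one-period results. Once information arrives over time, a claim has a price at each date, and the usual requirement is time consistency: a claim costs the same today as its own future price, see Bion-Nadal \cite{BN}. Dynamic models are often built by iterating Choquet integrals, as in Madan, Pistorius and Stadje \cite{MPS} and Cinfrignini, Petturiti and Vantaggi \cite{CPV}. But a composition of Choquet integrals need not be a Choquet integral, so the parity that justified the construction may be lost. Which frictions are compatible with both PCP and time consistency?

Partial answers are known. For finite partitions, the law of iterated Choquet expectations has been tied to additivity properties of the capacity by Yoo \cite{Yoo}, Sarin and Wakker \cite{SW}, Dominiak and Lefort \cite{DL} and Dominiak \cite{Dom}. Chen, Chen and Davison \cite{CCD} and Hu \cite{Hu} proved that a Brownian $g$-expectation with a deterministic driver is a Choquet integral only if it is linear. The closest result to ours is due to Delbaen \cite{Del}. He proves that comonotonic additivity and time consistency imply linearity if the rule is subadditive and Lebesgue continuous with respect to a reference probability, the future is conditionally atomless at each date, and no information arrives at the last instant.

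Our first contribution, in Section \ref{sec:structure}, is a characterization that needs none of these hypotheses. Theorem \ref{th:main} shows that a pricing rule with the Fatou property satisfies PCP and is time consistent if and only if
\[
f(x)=\int C(M_0(x))\,dQ .
\]
Here $Q$ is a countably additive probability on the events known strictly before a stopping time $\tau$. The map $C$ is a conditional Choquet integral, which prices the news arriving at $\tau$. The map $M_0$ prices what happens after $\tau$ in a purely ordinal way, as a worst case does. Thus a general capacity can act only once along each path. If all possible events have positive bid and ask prices and information arrives gradually, only the first phase remains, and we obtain a fundamental theorem of asset pricing in which PCP replaces both linearity and the absence of arbitrage (Theorem \ref{th:ftap}).

One may object that nobody tests PCP on path-dependent claims. Section \ref{sec:european} therefore imposes it on European claims only. Theorem \ref{th:european} concerns continuous, positively homogeneous, translation invariant and time-consistent rules, with or without jumps in the filtration. It shows that PCP for today's European prices of a single maturity already makes these prices linear. For subadditive rules it gives an identity: the largest violation of PCP among claims with absolute value $x$ is half the spread of $x$. Theorem \ref{th:pde} covers diffusion models, including volatility uncertainty, where no reference probability exists. There PCP leaves only linear equations and the geometric equations of front propagation.

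The device of Proposition \ref{prop:gap}, which writes two arbitrary claims as future prices of two comonotonic ones, adapts an idea of Delbaen \cite{Del}. We localize it and use a single event in place of an atomless $\sigma$-algebra. Other borrowed ideas are credited where they appear.

Section \ref{sec:model} sets up the model, Sections \ref{sec:structure} and \ref{sec:european} state and discuss the results, and Section \ref{sec:conclusion} closes the paper. The Appendix contains the proofs.

\section{The Model}\label{sec:model}

Let $(\Omega,\A)$ be a measurable space with a right-continuous filtration $(\A_t)_{t\in[0,T]}$ such that $\A_T=\A$. Finitely many dates correspond to a piecewise constant filtration. For a $\sigma$-algebra $\G\subseteq\A$, let $B(\G)$ be the space of bounded $\G$-measurable functions, with the sup norm. A \textit{claim} is an element of $B(\A)$, paid at $T$. Prices are expressed in units of the bond, and we identify constants with constant claims.

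A \textit{pricing rule} is a monotone map $f:B(\A)\to\R$ with $f(1)=1$. The ask price of $x$ is $f(x)$ and its bid price is $-f(-x)$. We use the following properties.
\begin{itemize}
\item \textit{Put-Call Parity (PCP):} $f(x)=f((x-k)^+)+f(-(k-x)^+)+f(k)$ for all $x$ and all $k\ge0$.
\item \textit{Conic:} $f(ax+b)=af(x)+b$ for all $x$, all $a\ge0$ and all $b\in\R$.
\item \textit{Fatou:} $f(x_n)\uparrow f(x)$ whenever claims $x_n$ increase pointwise to a claim $x$.
\item \textit{Subadditive:} $f(x+x')\le f(x)+f(x')$ for all $x,x'$.
\end{itemize}
Every supremum of countably additive expectations is conic, Fatou and subadditive. We rely on Theorem 1 of \cite{BCC}: \textit{a pricing rule satisfies PCP if and only if it is the Choquet integral with respect to the capacity $v(A)=f(\one_A)$.} Such a rule is conic, and additive on comonotonic claims. Define the \textit{spread} and the \textit{parity gap} of a claim by
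\[
\Delta(x):=f(x)+f(-x),\qquad \Gamma(x):=f(x^+)+f(-x^-)-f(x).
\]
A conic rule satisfies PCP if and only if $\Gamma\equiv0$.

An event $N$ is \textit{null} if $f(x)=f(x')$ whenever $x=x'$ outside $N$. A property holds \textit{quasi-surely} (q.s.) if it holds outside a null event. An event $D$ is \textit{frictionless} if $f(x)=f(x\one_D)+f(x\one_{D^c})$ for all $x$. This is the pricing version of the unambiguous events of Nehring \cite{Neh}.

\begin{mydef}\label{def:tc}
A claim $y\in B(\G)$ is a $\G$-price of the claim $x$ if
\[
f(x\one_D+z\one_{D^c})=f(y\one_D+z\one_{D^c})\quad\text{for all }D\in\G,\ z\in B(\A).
\]
The rule $f$ is time consistent if every claim $x$ has an $\A_t$-price $f_t(x)$ for every $t$.
\end{mydef}

The definition follows the filtration consistency of Coquet, Hu, M\'emin and Peng \cite{CHMP}. It holds whenever there are maps $f_t:B(\A)\to B(\A_t)$ that fix $B(\A_t)$ and satisfy $f\circ f_t=f$ and $f_t(x\one_D)=\one_Df_t(x)$ for $D\in\A_t$. Conversely, for a conic Fatou rule, $f_t(x)$ is q.s.\ unique and has these properties (Lemma \ref{lem:calculus}). No updating rule is prescribed, and PCP is not assumed for $f_t$.

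Stopping times take values in $[0,T]$. As usual, $\A_\tau$ consists of the events $A$ with $A\cap\{\tau\le t\}\in\A_t$ for all $t$. The events $D\cap\{t<\tau\}$, with $D\in\A_t$ and $t\in[0,T]$, generate the $\sigma$-algebra $\A_{\tau-}$.

\section{Characterization of time-consistent Choquet pricing rules}\label{sec:structure}

\subsection{Spreads and parity gaps}

In one period, spreads and parity gaps are unrelated. The next result shows how time consistency turns the former into the latter.

\begin{proposition}\label{prop:gap}
Let $f$ be a conic, Fatou and time-consistent pricing rule. Fix $t$, an event $B$ and $\delta>0$, and put $p:=f_t(\one_B)$ and $E:=\{\delta\le p\le1-\delta\}$. Let $\alpha,\beta\in B(\A_t)$ be non-negative, with $\alpha\beta=0$ outside $E$. Then the claim
\[
z:=\one_E\Big(\frac{\alpha}{p}\one_B-\frac{\beta}{1-p}\one_{B^c}\Big)+\one_{E^c}(\alpha-\beta)
\]
satisfies $\Gamma(z)=f(\alpha)+f(-\beta)-f(\alpha-\beta)$. In particular, $\Gamma(z)=\Delta(\alpha)$ if $\alpha=\beta$.
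\end{proposition}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

Hence PCP rules out frictions wherever some digital claim still has a price strictly between $0$ and $1$. It remains to understand what happens when the last such claim disappears.

\subsection{Three-phase pricing rules}

Fix a $\sigma$-ideal $\cN\subseteq\A$, and read equalities and inequalities between claims modulo $\cN$. A \textit{conditional rule given $\G$} is a monotone map $g:B(\A)\to B(\G)$ that fixes $B(\G)$ and satisfies $g(x\one_D)=\one_Dg(x)$ for $D\in\G$. We call it \textit{Choquet} if it satisfies PCP, and \textit{ordinal} if
\[
g(h(x))=h(g(x))\quad\text{for every continuous non-decreasing }h:\R\to\R .
\]
An ordinal rule prices every digital claim at $0$ or $1$. Conditional essential suprema and conditional quantiles are examples.

\begin{mydef}\label{def:three}
A pricing rule $f$ is a three-phase rule if there are a $\sigma$-ideal $\cN$, a stopping time $\tau$, and
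\begin{itemize}
\item a countably additive probability $Q$ on $\A_{\tau-}$ that vanishes on $\cN\cap\A_{\tau-}$,
\item a Choquet conditional rule $C$ given $\A_{\tau-}$,
\item ordinal conditional rules $M_t$ given $\A_{\tau\vee t}$, with $M_s\circ M_t=M_s$ for $s\le t$,
\end{itemize}
such that $f(x)=\int C(M_0(x))\,dQ$ for all $x\in B(\A)$.
\end{mydef}

\begin{myth}\label{th:main}
Let $f$ be a Fatou pricing rule. Then $(i)\Leftrightarrow(ii)$.
\begin{itemize}
\item[(i)] $f$ satisfies PCP and is time consistent;
\item[(ii)] $f$ is a three-phase rule.
\end{itemize}
In this case $\cN$ can be taken to be the family of null events, every event of $\A_{\tau-}$ is frictionless, and
\begin{equation}\label{eq:ft}
f_t(x)=\begin{cases}E_Q[\,C(M_0(x))\mid\A_t\,]&\text{on }\{t<\tau\},\\ M_t(x)&\text{on }\{\tau\le t\}.\end{cases}
\end{equation}
\end{myth}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

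In \eqref{eq:ft}, the conditioning is on the trace of $\A_t$ on $\{t<\tau\}$, which is contained in $\A_{\tau-}$. The time $\tau$ built in the proof is the first date from which all digital claims are priced at $0$ or $1$. For subadditive rules the last phase is explicit. From now on, $M_t$ refers to the representation in which $\cN$ is the family of null events.

\begin{corollary}\label{cor:sub}
If the rule in Theorem \ref{th:main} is subadditive, then $M_t(x)$ is the q.s.\ smallest $\A_{\tau\vee t}$-measurable claim that dominates $x$ q.s. Thus
\[
f(x)=\int C\big(\operatorname{ess\,sup}(x\mid\A_\tau)\big)\,dQ .
\]
\end{corollary}
\begin{proof}See Appendix \ref{app:ftap}.\end{proof}

Both non-linear phases occur in familiar markets. Suppose first that the only uncertainty is a default date $\tau$ and a recovery rate $R\in[0,1]$, both revealed at $\tau$. Let $v$ be the square root of Lebesgue measure on $[0,1]$. Then
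\[
f(x)=\int\Big(\int^C x(s,\cdot)\,dv\Big)\,Q(ds)
\]
is a three-phase rule with $M_t$ the identity, where $\int^C$ is the Choquet integral. Claims on the recovery rate carry a spread, while claims on the default date do not. Next, take a Black--Scholes market in which trading stops for good at a stopping time $\tau$. The super-replication price is $E_Q[\operatorname{ess\,sup}(x\mid\A_\tau)]$. It is time consistent and satisfies PCP, so the linearity result of \cite{Del} fails if Lebesgue continuity is weakened to the Fatou property.

\subsection{A fundamental theorem of asset pricing}

Call $f$ \textit{strictly positive} if $f(\one_B)>0$ and $-f(-\one_B)>0$ for every non-null event $B$. Say that \textit{information arrives gradually} if two conditions hold. First, $\A$ is generated by $\bigcup_{t<T}\A_t$ and the null events. Second, for each $t<T$, every non-null $D\in\A_t$ contains an event that is not q.s.\ equal to an event of $\A_t$. The filtration of a non-deterministic L\'evy process has these properties when the null events are those of its law.

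\begin{myth}\label{th:ftap}
Let $f$ be a strictly positive Fatou pricing rule, and suppose that information arrives gradually. Then $(i)\Leftrightarrow(ii)$.
\begin{itemize}
\item[(i)] $f$ satisfies PCP and is time consistent;
\item[(ii)] $f(x)=\int x\,dQ$ for a countably additive probability $Q$ on $\A$.
\end{itemize}
\end{myth}
\begin{proof}See Appendix \ref{app:ftap}.\end{proof}

In one period, a Choquet rule may allow arbitrage, and the existence of an additive measure below its capacity is an extra condition \cite{BCC}. Here such a measure is a conclusion. Theorem \ref{th:ftap} also extends \cite{CCD} and \cite{Hu} to random Lipschitz drivers, since the corresponding $g$-expectations are strictly positive, Fatou and time consistent.

\section{The parity for European claims}\label{sec:european}

\subsection{Markets with a reference probability}

In this subsection, $P$ is a probability whose negligible events are the null events of $f$, and $E$ is its expectation. The rule $f$ is \textit{continuous} if $f(x_n)\to f(x)$ for every bounded sequence that converges to $x$ in probability. We fix a $\sigma$-algebra $\cS\subseteq\A$ and call the claims in $B(\cS)$ \textit{European}. The main case is $\cS=\sigma(S_T)$ for a price process $S$. We assume:
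\begin{itemize}
\item[(A1)] $\A$ is generated by $\bigcup_{t<T}\A_t$ and the null events;
\item[(A2)] for each $t<T$, some $\cS$-measurable random vector has an a.s.\ atomless conditional law given $\A_t$.
\end{itemize}
Condition (A2) holds, for instance, if $S$ is a non-degenerate diffusion or an exponential L\'evy process of infinite activity, in its own filtration.

The key step is that, close to maturity, non-linear prices merge with linear ones, uniformly in the claim.

\begin{proposition}\label{prop:merge}
Let $f$ be conic, continuous and time consistent, and assume (A1). If $t_n<T$, $t_n\uparrow T$ and $(x_n)$ is a bounded sequence of claims, then $f_{t_n}(x_n)-E[x_n\mid\A_{t_n}]\to0$ in probability.
\end{proposition}
\begin{proof}See Appendix \ref{app:european}.\end{proof}

This is a non-linear form of the theorem of Blackwell and Dubins \cite{BD}. Asymptotic results for convex risk measures are in F\"ollmer and Penner \cite{FP} and Bier and Engelage \cite{BE}. Our proof bets repeatedly on the disagreement between two forecasts, in the spirit of Vovk \cite{Vovk}, and does not use convexity.

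\begin{myth}\label{th:european}
Let $f$ be conic, continuous and time consistent, and assume (A1) and (A2).
\begin{itemize}
\item[(i)] PCP holds for all European claims if and only if there is a countably additive probability $Q$ on $\cS$ such that $f(x)=\int x\,dQ$ for all $x\in B(\cS)$.
\item[(ii)] For every European claim $x\ge0$,
\[
\sup\{\Gamma(z):z\in B(\cS),\ |z|=x\}\ \ge\ \tfrac12\Delta(x),
\]
with equality if $f$ is subadditive.
\end{itemize}
\end{myth}
\begin{proof}See Appendix \ref{app:european}.\end{proof}

By (i), no non-linear Choquet rule can describe today's European prices in such a market. With $\cS=\A$, we recover the continuous-time theorem of \cite{Del} without subadditivity. Part (ii) is stronger than a failure of PCP. Every subadditive conic rule, dynamic or not, satisfies $\Gamma(z)\le\frac12\Delta(|z|)$. Time consistency therefore makes the violation of PCP as large as the spreads permit.

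It matters that PCP is imposed on all European claims. Under drift ambiguity, the price of a non-decreasing function of a Brownian motion at $T$ is its expectation under the largest drift, see Chen and Kulperger \cite{CK}. PCP then holds for these claims although they have spreads.

\subsection{Diffusion models}

Under volatility uncertainty, as in Avellaneda, Levy and Par\'as \cite{ALP}, there is no reference probability, and European prices solve a fully non-linear equation. Let $\cC$ be the space of bounded uniformly continuous functions on $\R^d$, and let $\cC_c$ be the subspace of those with compact support. We write $\Pi_{s,t}\varphi(\xi)$ for the price at date $s$, in state $\xi$, of the payoff $\varphi$ due at $t$.

\begin{mydef}\label{def:diffusion}
A diffusion model is a family of monotone maps $\Pi_{s,t}:\cC\to\cC$, $0\le s\le t\le T$, such that:
\begin{itemize}
\item $\Pi_{s,t}1=1$, $\Pi_{t,t}$ is the identity, and $\Pi_{r,s}\Pi_{s,t}=\Pi_{r,t}$;
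\item $\|\Pi_{s,t}\varphi-\varphi\|\to0$ as $s\uparrow t$, for $\varphi\in\cC_c$;
\item for $\varphi\in\cC$, the function $u(s,\xi)=\Pi_{s,t}\varphi(\xi)$ is continuous on $[0,t]\times\R^d$ and is a viscosity solution, for $0<s<t$, of
\begin{equation}\label{eq:pde}
-\partial_su=F(s,\xi,Du,D^2u).
\end{equation}
\end{itemize}
Here $F(s,\xi,p,X)$ is defined and continuous for $p\ne0$, bounded on bounded sets, and non-decreasing in the symmetric matrix $X$.
\end{mydef}

At $p=0$, viscosity solutions are defined through the semicontinuous envelopes of $F$, see Crandall, Ishii and Lions \cite{CIL}. The model satisfies PCP, or has non-negative spreads, if each map $\varphi\mapsto\Pi_{s,t}\varphi(\xi)$ does. We say that $F$ is \textit{geometric} at $(t,\xi)$ if
\[
F(t,\xi,\lambda p,\lambda X+\mu\,p\otimes p)=\lambda F(t,\xi,p,X)\quad\text{for all }p\neq0,\ X,\ \lambda>0,\ \mu\in\R .
\]

\begin{myth}\label{th:pde}
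Consider a diffusion model that satisfies PCP and has non-negative spreads. At each $(t,\xi)\in(0,T]\times\R^d$, exactly one of the following holds.
\begin{itemize}
\item[(L)] $F(t,\xi,p,X)=\frac12\tr(aX)+b\cdot p$ for a vector $b$ and a non-zero matrix $a\ge0$;
\item[(G)] $F$ is geometric at $(t,\xi)$.
\end{itemize}
Moreover, if $\varphi,\psi\in\cC_c$ and (L) holds at $(t,\xi)$ for all $\xi$ in the support of $\psi$, then $\Pi_{r,t}(\varphi+\psi)=\Pi_{r,t}\varphi+\Pi_{r,t}\psi$ for all $r\le t$. In particular, $\psi$ has no spread.
\end{myth}

\begin{corollary}\label{cor:pde}
Consider a diffusion model with non-negative spreads. Suppose that $F$ does not depend on $(t,\xi)$, and that \eqref{eq:pde} has a unique bounded continuous solution for each terminal value in $\cC$. Then the model satisfies PCP if and only if $F$ is linear or geometric.
\end{corollary}
\begin{proof}Both results are proved in Appendix \ref{app:pde}.\end{proof}

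No convexity, uniform ellipticity or differentiability of $F$ is required. Case (L) is the Black--Scholes equation with local coefficients. Case (G) is the counterpart of the ordinal phase. It includes worst-case pricing over a bounded set of velocities, and the mean curvature equation $F=\tr X-Xp\cdot p/|p|^2$ of Evans and Spruck \cite{ES} and Chen, Giga and Goto \cite{CGG}, which Soner and Touzi \cite{ST} represent as a stochastic target problem. Alvarez, Guichard, Lions and Morel \cite{AGLM} obtained the two families from two separate axioms, linearity and invariance under increasing changes of scale. Each axiom implies PCP. Corollary \ref{cor:pde} shows that PCP allows nothing in between.

\section{Conclusion}\label{sec:conclusion}

In one period, PCP is compatible with every capacity. Under time consistency, a capacity can act only at one stopping time, with linear prices before it and ordinal prices after it. When the underlying keeps moving until maturity and prices are continuous, even European prices must be linear, and spreads reappear as violations of the parity.

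These results have two limits. Time consistency is an assumption and does not follow from the absence of arbitrage. Super-replication prices under proportional transaction costs, for example, need not satisfy it. Also, PCP for calls and puts on the stock alone does not imply linearity. Outside the three-phase rules, a dynamic model of frictions has to give up either time consistency or the parity for general claims.

\appendix
\section{Appendix}
\small

\subsection{Preliminary lemmas}

Put $\Lambda_{D,z}(x):=f(x\one_D+z\one_{D^c})$. Write $x\sim_\G x'$ if $\Lambda_{D,z}(x)=\Lambda_{D,z}(x')$ for all $D\in\G$ and all $z$. This is an equivalence relation, and it remains true when $\G$ is replaced by a smaller $\sigma$-algebra. A $\G$-price of $x$ is a claim $y\in B(\G)$ with $x\sim_\G y$. If $f$ is conic and Fatou, each $\Lambda_{D,z}$ is monotone, $1$-Lipschitz and continuous along increasing sequences.

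\begin{lemma}\label{lem:calculus}
Let $f$ be a conic Fatou pricing rule.
\begin{itemize}
\item[(a)] The null events form a $\sigma$-ideal.
\item[(b)] If $x\sim_\G y$, $x'\sim_\G y'$ and $E\in\G$, then $x\one_E+x'\one_{E^c}\sim_\G y\one_E+y'\one_{E^c}$. Also $ax+b\sim_\G ay+b$ for all $a,b\in B(\G)$ with $a\ge0$.
\item[(c)] If $y,y'$ are $\G$-prices of $x,x'$ and $x\le x'$ q.s., then $y\le y'$ q.s.
\end{itemize}
Consequently, if every claim has a $\G$-price, this price $f(x\mid\G)$ is q.s.\ unique and defines a conditional rule given $\G$. It satisfies $f(ax+b\mid\G)=af(x\mid\G)+b$ for $a,b$ as in (b), and $f(x\mid\G)\sim_{\G'}x$ for all $\G'\subseteq\G$.
\end{lemma}
\begin{proof}
(a) Subevents and finite unions of null events are null. Let null events $N_n$ increase to $N$, let $x=x'$ outside $N$, and let $c\ge\|x\|\vee\|x'\|$. Define $x_n,x_n'$ by changing $x,x'$ to $-c$ on $N\setminus N_n$. Then $f(x_n)=f(x_n')$, $x_n\uparrow x$ and $x_n'\uparrow x'$. Hence $f(x)=f(x')$.

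(b) For the first claim, make the replacement on $D\cap E$ and then on $D\setminus E$. For constants $a>0$ and $b$, use $\Lambda_{D,z}(ax+b)=a\Lambda_{D,(z-b)/a}(x)+b$. The case $a=0$ is trivial. The first claim extends the result to simple $a,b$, and uniform approximation gives the general case.

(c) Let $a>b$ be rationals and $D:=\{y\ge a,\ y'\le b\}$. For all $z$,
\[
\Lambda_{D,z}(a)\le\Lambda_{D,z}(y)=\Lambda_{D,z}(x)\le\Lambda_{D,z}(x')=\Lambda_{D,z}(y')\le\Lambda_{D,z}(b).
\]
So $\Lambda_{D,z}(a)=\Lambda_{D,z}(b)$ for all $z$. Since $f$ is conic, the same holds for every pair of constants. By monotonicity each $\Lambda_{D,z}$ is constant, which means that $D$ is null. Conclude by (a).
\end{proof}

\begin{lemma}\label{lem:frictionless}
Let $f$ be a conic Fatou pricing rule. The frictionless events form a $\sigma$-algebra $\F$. On $\F$, $Q(D):=f(\one_D)$ is a countably additive probability, whose negligible events are exactly the null events, and $f(y)=\int y\,dQ$ for $y\in B(\F)$. For every $\G\subseteq\F$, each claim $x$ has a $\G$-price, and $f(x\one_D)=\int_Df(x\mid\G)\,dQ$ for $D\in\G$.
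\end{lemma}
\begin{proof}
The family $\F$ contains the null events and is closed under complements. For $D,E\in\F$,
\[
f(x)=f(x\one_{D\cap E})+f(x\one_{D\setminus E})+f(x\one_{D^c})=f(x\one_{D\cap E})+f(x\one_{(D\cap E)^c}),
\]
so $\F$ is an algebra. Let $D_n\in\F$ increase to $D$, and put $w_n:=x\one_{D^c}-\|x\|\one_{D\setminus D_n}$. Then $f(x\one_{D_n}+w_n)=f(x\one_{D_n})+f(w_n)$, with $x\one_{D_n}+w_n\uparrow x$ and $w_n\uparrow x\one_{D^c}$. Hence $f(x\one_{D_n})\to f(x)-f(x\one_{D^c})$. The same statement for the claim $x\one_D$ reads $f(x\one_{D_n})\to f(x\one_D)$. Thus $D\in\F$, and $D\mapsto f(x\one_D)$ is countably additive on $\F$.

For $D\in\F$ we have $f(-\one_D)=f(\one_{D^c})-1=-Q(D)$. So $f(c\one_D)=cQ(D)$ for all real $c$, and $|f(x\one_D)|\le\|x\|Q(D)$. In particular, $Q(D)=0$ implies that $D$ is null. The formula for $f(y)$ follows for simple $y$, and then for all $y\in B(\F)$. Finally, let $y$ be a bounded density of $D\mapsto f(x\one_D)$ with respect to $Q$ on $\G$. Then $\Lambda_{D,z}(x)=f(x\one_D)+f(z\one_{D^c})=f(y\one_D)+f(z\one_{D^c})=\Lambda_{D,z}(y)$.
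\end{proof}

\begin{lemma}\label{lem:algebra}
Let $V$ be a vector lattice and $I$ an ideal of $V$. Let $g:V\to\R$ satisfy $g(\alpha-\beta)=g(\alpha)+g(-\beta)$ whenever $\alpha,\beta\ge0$ and $\alpha\wedge\beta\in I$. Then $g(\varphi+\psi)=g(\varphi)+g(\psi)$ for all $\varphi\in V$ and $\psi\in I$.
\end{lemma}
\begin{proof}
Clearly $g(0)=0$. For $\psi\ge0$ in $I$, the hypothesis gives
\begin{align*}
g(\varphi+\psi)&=g(\varphi^++\psi)+g(-\varphi^-), & g(\varphi^+)&=g(\varphi^++\psi)+g(-\psi),\\
g(\varphi)&=g(\varphi^+)+g(-\varphi^-), & 0&=g(\psi)+g(-\psi).
\end{align*}
So $g(\varphi+\psi)=g(\varphi)+g(\psi)$. Replacing $\varphi$ by $\varphi-\psi$ gives $g(\varphi-\psi)=g(\varphi)+g(-\psi)$. For general $\psi$, add $\psi^+$ and then subtract $\psi^-$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:gap} and Theorem \ref{th:main}}\label{app:main}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
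Outside $E$ we have $z^+=\alpha$ and $z^-=\beta$. On $E$,
\[
z^+=\frac\alpha p\one_B,\qquad -z^-=\frac{\beta}{1-p}(\one_B-1),\qquad z=\Big(\frac\alpha p+\frac\beta{1-p}\Big)\one_B-\frac\beta{1-p}.
\]
So each of the three claims has the form $a\one_B+b$ with $a,b\in B(\A_t)$ and $a\ge0$. By Lemma \ref{lem:calculus}(b), their $\A_t$-prices are $\alpha$, $-\beta$ and $\alpha-\beta$. Now use $f=f\circ f_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
$\bullet$ $[(ii)\Rightarrow(i)]$ Since $M_0$ is ordinal, it commutes with the maps $x\mapsto(x-k)^+$ and $x\mapsto-(k-x)^+$. So PCP for $C$ gives PCP for $f$.

Let $y$ be the right-hand side of \eqref{eq:ft}. It is $\A_t$-measurable. To prove $x\sim_{\A_t}y$, it suffices to treat separately the events $D\in\A_t$ contained in $\{\tau\le t\}$ and those contained in $\{t<\tau\}$. In the first case, $x\one_D+z\one_{D^c}$ and $y\one_D+z\one_{D^c}$ have the same image under $M_t$, and $f=f\circ M_t$. In the second case, $D\in\A_{\tau-}$ and $y\one_D\in B(\A_{\tau-})$. Since $C\circ M_0$ is a conditional rule given $\A_{\tau-}$,
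\[
\Lambda_{D,z}(x)=\int_DC(M_0(x))\,dQ+\int_{D^c}C(M_0(z))\,dQ=\int_Dy\,dQ+\int_{D^c}C(M_0(z))\,dQ=\Lambda_{D,z}(y).
\]
This proves time consistency and \eqref{eq:ft}.

\medskip\noindent
$\bullet$ $[(i)\Rightarrow(ii)]$ The rule $f$ is conic and $\Gamma\equiv0$. Let $\F$ and $Q$ be as in Lemma \ref{lem:frictionless}.

\step{1}{If $B\in\A$, $D\in\A_t$ and $D\subseteq\{0<f_t(\one_B)<1\}$, then $D\in\F$.}
Since $\F$ is a $\sigma$-algebra, we may assume that $\delta\le f_t(\one_B)\le1-\delta$ on $D$. By Proposition \ref{prop:gap}, Lemma \ref{lem:algebra} applies with $V=B(\A_t)$ and $I$ the claims that vanish outside $D$. So $f(y)=f(y\one_D)+f(y\one_{D^c})$ for $y\in B(\A_t)$. Taking $y=f_t(x)$ gives the same identity for every claim $x$.

\step{2}{There is an event $L_t=\{0<f_t(\one_{B_t})<1\}$, with $B_t\in\A$, outside which $f_t(\one_B)\in\{0,1\}$ q.s.\ for every $B\in\A$.}
The events $\{0<f_t(\one_B)<1\}$ are closed under countable unions, up to null events. Indeed, given such events $E_n$, associated with $B_n$, put $E_n':=E_n\setminus\bigcup_{m<n}E_m$ and $B:=\bigcup_n(B_n\cap E_n')$. Then $f_t(\one_B)$ equals $f_t(\one_{B_n})$ on $E_n'$ and vanishes outside $\bigcup_nE_n$. Hence one of these events, $L_t$, has maximal $Q$-probability. Any other one is contained in $L_t$ up to an event of probability zero, which is null. We take $L_T=\emptyset$.

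\step{3}{If $s<t$, then $D:=L_t\setminus L_s$ is null.}
Put $p:=f_t(\one_{B_t})$ and $B:=B_t\cap D$. The price $f_s(\one_B)$ vanishes on $L_s$ and is $0$ or $1$ elsewhere. So it equals $\one_H$ q.s.\ for some $H\in\A_s$. Then $\one_H=f_s(\one_{B\cap H})\le f_s(\one_{D\cap H})\le\one_H$ q.s., and therefore
\[
f(\one_B)=f(\one_{B\cap H})=f(\one_{D\cap H}).
\]
Take $\A_t$-prices and use Step 1 and Lemma \ref{lem:frictionless}. The equalities become
\[
\int_Dp\,dQ=\int_{D\cap H}p\,dQ=Q(D\cap H).
\]
Since $p<1$ on $D$, the second one gives $Q(D\cap H)=0$. Since $p>0$ on $D$, the first one then gives $Q(D)=0$.

\step{4}{The stopping time.}
Let $\tau(\omega):=\inf\{r:\omega\notin L_r\}$, where $r$ ranges over $T$ and the rationals of $[0,T]$. Then $\{\tau<t\}=\bigcup_{r<t}L_r^c\in\A_t$, so $\tau$ is a stopping time by right-continuity. By Step 3, $\{\tau<t\}\cap L_t$ is null. For $D\in\A_t$, the event $D\cap\{t<\tau\}$ is the union of its intersections with the $L_r$, $r>t$. Each of these is frictionless by Step 1. Hence $\A_{\tau-}\subseteq\F$.

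\step{5}{Let $\sigma\ge\tau$ be a stopping time and $\G:=\A_\sigma$. For every $B\in\A$ there is $B^*\in\G$ with $\one_B\sim_\G\one_{B^*}$.}
Let $\sigma_n$ be the first multiple of $2^{-n}T$ strictly greater than $\sigma$, with $\sigma_n=T$ if $\sigma=T$. The $\sigma$-algebras $\G_n:=\A_{\sigma_n}$ decrease to $\G$ by right-continuity. Write $\sim_n$ for $\sim_{\G_n}$. If $D\in\G_n$, then $D\cap\{\sigma_n=u\}\in\A_u$. So $\sum_u\one_{\{\sigma_n=u\}}f_u(\one_B)$ is a $\G_n$-price of $\one_B$. On $\{\sigma_n=u\}$ we have $\tau<u$ or $u=T$. By Steps 2 and 4, this price is q.s.\ an indicator $\one_{B_n}$, with $B_n\in\G_n$. Put $B^*:=\limsup_nB_n\in\G$. Fix $D\in\G$ and $z$, and write $\Lambda=\Lambda_{D,z}$.

Let $U_n:=B_1\cup\dots\cup B_n$. We claim that $\one_{U_n}\sim_n\one_B$. This is clear for $n=1$. If it holds for $n$, then $\one_{U_n}\sim_{n+1}\one_{B_{n+1}}$. By Lemma \ref{lem:calculus}(b) we may replace both sides by $1$ on $B_{n+1}$, which gives $\one_{U_{n+1}}\sim_{n+1}\one_{B_{n+1}}\sim_{n+1}\one_B$. The Fatou property now yields
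\[
\Lambda(\one_B)=\Lambda(\one_{\bigcup_nB_n})\ge\Lambda(\one_{B^*}).
\]
For the reverse inequality, let $E_n:=B^*\cup\bigcap_{m\ge n}B_m^c$. Then $E_n\in\G_n$, $E_n\uparrow\Omega$ and $B_n\cap E_n\subseteq B^*$. By the Fatou property and Lemma \ref{lem:calculus}(b),
\[
\Lambda(\one_B)=\lim_n\Lambda(\one_{B\cap E_n})=\lim_n\Lambda(\one_{B_n\cap E_n})\le\Lambda(\one_{B^*}).
\]

\step{6}{With $\G$ as in Step 5, every claim has a $\G$-price, and $f(\cdot\mid\G)$ is ordinal.}
Fix $x$. For rational $k$, choose $H_k\in\G$ with $\one_{\{x>k\}}\sim_\G\one_{H_k}$, taking $H_k=\Omega$ for $k<-\|x\|$ and $H_k=\emptyset$ for $k\ge\|x\|$. By Lemma \ref{lem:calculus}(c), replacing $H_k$ by $\bigcup_{k'\ge k}H_{k'}$ changes it by a null event. So we may assume that $H_k$ decreases in $k$. Put $y(\omega):=\sup\{k:\omega\in H_k\}$.

Let $h$ be continuous and non-decreasing. Take rationals $k_0<\dots<k_m$ with $k_0<-\|x\|$ and $k_m\ge\|x\|$, and let $c:=h(k_m)-h(k_0)$. The events $E_i:=H_{k_{i-1}}\setminus H_{k_i}$ partition $\Omega$, and $k_{i-1}\le y\le k_i$ on $E_i$. We have
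\[
\sum_i\one_{E_i}\big(h(k_{i-1})-c+c\one_{\{x>k_{i-1}\}}\big)\le h(x)\le\sum_i\one_{E_i}\big(h(k_i)+c\one_{\{x>k_i\}}\big).
\]
By Lemma \ref{lem:calculus}(b), the two bounds have the $\G$-prices $\sum_i\one_{E_i}h(k_{i-1})$ and $\sum_i\one_{E_i}h(k_i)$. These also bound $h(y)$. Therefore, for $D\in\G$,
\[
|\Lambda_{D,z}(h(x))-\Lambda_{D,z}(h(y))|\le\max_i\big(h(k_i)-h(k_{i-1})\big).
\]
Refining the grid gives $h(x)\sim_\G h(y)$.

\step{7}{The representation.}
Let $\cN$ be the family of null events. Put $M_t:=f(\cdot\mid\A_{\tau\vee t})$, which exists and is ordinal by Step 6. Put $C:=f(\cdot\mid\A_{\tau-})$, which exists by Step 4 and Lemma \ref{lem:frictionless}. By Lemma \ref{lem:calculus}, these are conditional rules and $M_s\circ M_t=M_s$ for $s\le t$. For $D\in\A_{\tau-}$,
\[
\int_D\big(C(x^+)+C(-x^-)-C(x)\big)\,dQ=\Gamma(x\one_D)=0 .
\]
So the integrand vanishes q.s. Since $C(x-k)=C(x)-k$, the rule $C$ satisfies PCP. Finally, $f(x)=f(M_0(x))=\int C(M_0(x))\,dQ$.
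\end{proof}

\subsection{Proofs of Corollary \ref{cor:sub} and Theorem \ref{th:ftap}}\label{app:ftap}

Let $f$ satisfy the conditions of Theorem \ref{th:main}, and let $y:=M_t(x)$. By Lemma \ref{lem:calculus}, $M_t(x-y)=0$. Since $M_t$ is ordinal and $f=f\circ M_t$, we get $f((x-y)^+)=0=f(-(x-y)^-)$. Hence
\begin{equation}\label{eq:zero}
f(\one_{\{x>y+\eps\}})=0=f(-\one_{\{x<y-\eps\}})\quad\text{for all }\eps>0 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
If $f(\one_N)=0$ and $x_1=x_2$ outside $N$, subadditivity gives $f(x_1)\le f(x_2)+\|x_1-x_2\|f(\one_N)=f(x_2)$. So $N$ is null, and \eqref{eq:zero} shows that $x\le y$ q.s. If $y'\in B(\A_{\tau\vee t})$ and $x\le y'$ q.s., then $y\le M_t(y')=y'$ q.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ftap}]
$\bullet$ $[(i)\Rightarrow(ii)]$ By \eqref{eq:zero} and strict positivity, $M_t(x)=x$ q.s.\ for all $x$. Let $t<T$. Every event $B\subseteq\{\tau\le t\}$ is then q.s.\ equal to $\{M_t(\one_B)=1\}\cap\{\tau\le t\}$, which belongs to $\A_t$. Since information arrives gradually, $\{\tau\le t\}$ is null. So each $D\in\A_t$ differs by a null event from $D\cap\{t<\tau\}\in\F$. It follows that $\F=\A$, and Lemma \ref{lem:frictionless} gives (ii).

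\smallskip\noindent
$\bullet$ $[(ii)\Rightarrow(i)]$ Take $f_t(x)=E_Q[x\mid\A_t]$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:merge} and Theorem \ref{th:european}}\label{app:european}

\begin{proof}[Proof of Proposition \ref{prop:merge}]
First, $f_t(w_m)\to f_t(w)$ a.s.\ whenever a bounded sequence $w_m$ converges to $w$ a.s. Indeed, for a monotone sequence, $f_t(w_m)$ converges a.s., and its limit is an $\A_t$-price of $w$ by continuity of $f$. In general, squeeze $w_m$ between $\inf_{j\ge m}w_j$ and $\sup_{j\ge m}w_j$.

Suppose that the statement fails. After passing to a subsequence, there are $\delta>0$ and a fixed sign $\iota\in\{-1,1\}$ such that the events
\[
D_n:=\big\{\iota\,\big(E[x_n\mid\A_{t_n}]-f_{t_n}(x_n)\big)>\delta\big\}
\]
satisfy $P(D_n)>\delta$. By (A1), martingale convergence and the first paragraph, this remains true when $x_n$ is replaced by $E[x_n\mid\A_{s_n}]$, with $s_n\in(t_n,T)$ close enough to $T$. Passing to a further subsequence, we may thus assume that $x_n$ is $\A_{t_{n+1}}$-measurable.

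The claims $\zeta_n:=\one_{D_n}(x_n-f_{t_n}(x_n))$ are uniformly bounded and satisfy
\[
\zeta_n\in B(\A_{t_{n+1}}),\qquad f_{t_n}(\zeta_n)=0,\qquad \iota E[\zeta_n]\ge\delta^2 .
\]
If $Y$ is a finite convex combination of the $\zeta_n$ with $n\ge N$, then $f_{t_N}(Y)=0$. This follows from Lemma \ref{lem:calculus}, by removing the terms one at a time, starting with the last. By weak compactness in $L^2$ and Mazur's lemma, we can choose such combinations $Y_N$ that converge in $L^2$ to a claim $\zeta$. Then $\iota E[\zeta]\ge\delta^2$.

For $D\in\A_t$ with $t<T$, we have $\Lambda_{D,z}(Y_N)=\Lambda_{D,z}(0)$ for large $N$. Hence $\Lambda_{D,z}(\zeta)=\Lambda_{D,z}(0)$. By (A1), every event is a limit in probability of such events $D$, so the identity holds for all $D\in\A$ by continuity. Thus $0$ and $\zeta$ are both $\A$-prices of $\zeta$. Lemma \ref{lem:calculus}(c) gives $\zeta=0$ a.s., a contradiction.
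\end{proof}

\begin{proof}[Proof of Theorem \ref{th:european}]
Fix $t_n<T$ with $t_n\uparrow T$. We first construct European claims $e_n$ with values in $\{-1,1\}$ such that $E[e_n\mid\A_{t_n}]\to0$ in $L^2$. Let $S$ be the vector given by (A2) at $t_n$, and let $\nu$ be its conditional law given $\A_{t_n}$. Let $(I_j)$ be the dyadic cubes of side $2^{-m}$. As $m\to\infty$, $\sum_j\nu(I_j)^2$ decreases to the $\nu\otimes\nu$-measure of the diagonal, which is a.s.\ zero. Choose $m$ with $E\sum_j\nu(I_j)^2\le1/n$. This expectation is the average of $E(\sum_j\epsilon_j\nu(I_j))^2$ over independent fair signs $\epsilon_j$. So some choice of signs makes the latter at most $1/n$, and we put $e_n:=\sum_j\epsilon_j\one_{\{S\in I_j\}}$.

Let $b,c$ be any claims. By (A1), $E[b\mid\A_{t_n}]\to b$ and $c_n:=E[c\mid\A_{t_n}]\to c$ in $L^1$. Writing $ce_n=c_ne_n+(c-c_n)e_n$, we get $E[b+ce_n\mid\A_{t_n}]\to b$ in $L^1$. By Proposition \ref{prop:merge} and continuity,
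\[
f(b+ce_n)=f\big(f_{t_n}(b+ce_n)\big)\longrightarrow f(b).
\]
For European claims $\alpha,\beta\ge0$, put $z_n:=\alpha(1+e_n)-\beta(1-e_n)$. Then $z_n^+=\alpha(1+e_n)$ and $z_n^-=\beta(1-e_n)$, so
\begin{equation}\label{eq:limit}
\Gamma(z_n)\longrightarrow f(\alpha)+f(-\beta)-f(\alpha-\beta).
\end{equation}

(i) If PCP holds for European claims, the limit in \eqref{eq:limit} is zero. Lemma \ref{lem:algebra}, with $I=V=B(\cS)$, shows that $f$ is additive on $B(\cS)$. Being monotone and continuous, it is an integral with respect to a countably additive probability. The converse is clear.

(ii) Take $\alpha=\beta=x/2$. Then $|z_n|=x$ and $\Gamma(z_n)\to\frac12\Delta(x)$. If $f$ is subadditive, the identities $2z^+=z+|z|$ and $-2z^-=z-|z|$ give $2f(z^+)+2f(-z^-)\le2f(z)+\Delta(|z|)$. That is, $\Gamma(z)\le\frac12\Delta(|z|)$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:pde} and Corollary \ref{cor:pde}}\label{app:pde}

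We use the subsolution property in the following form. Let $w$ be smooth, and suppose that $u-w$ has a local maximum at $(\hat s,\hat\xi)$, with $0<\hat s<t$, relative to the times $s\ge\hat s$. Then $-\partial_sw\le F^*(\hat s,\hat\xi,Dw,D^2w)$ at this point, where $F^*$ is the upper envelope of $F$. As usual, this follows from the two-sided definition by making the maximum strict and adding $\eps/(s-\hat s)$ to $w$.

\begin{proof}[Proof of Theorem \ref{th:pde}]\leavevmode

\step{1}{Each map $g:\varphi\mapsto\Pi_{s,t}\varphi(\xi)$ is the restriction of a Choquet pricing rule.}
PCP gives $g(0)=0$. Applied to $\varphi+k$ with strike $k$ and to $\varphi$ with strike $0$, it gives $g(\varphi+k)=g(\varphi)+g(k)$ for $k\ge0$. By monotonicity, $g(\varphi+k)=g(\varphi)+k$ for all real $k$. For any bounded function $x$, put $\tilde g(x):=\sup\{g(y):y\in\cC,\ y\le x\}$. This extension is monotone and commutes with the addition of constants. PCP for $g$ gives $\tilde g(x)\le\tilde g(x^+)+\tilde g(-x^-)$.

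Conversely, let $y_1,y_2\in\cC$ with $0\le y_1\le x^+$ and $y_2\le-x^-$. For $\eps>0$, put $y:=(y_1-\eps)^++y_2(1-y_1/\eps)^+$. Then $y\in\cC$, $y\le x$, $y^+\ge y_1-\eps$ and $-y^-\ge y_2$. So $\tilde g(x)\ge g(y_1)+g(y_2)-\eps$. Hence $\tilde g$ satisfies PCP, and Theorem 1 of \cite{BCC} applies. In particular, $\Pi_{s,t}$ is conic, $1$-Lipschitz and additive on comonotonic functions.

\step{2}{If $\varphi\in\cC_c$ is smooth and $D\varphi(\xi_0)\ne0$, then
\[
\lim_{s\uparrow t}\frac{\Pi_{s,t}\varphi(\xi_0)-\varphi(\xi_0)}{t-s}=F_0:=F(t,\xi_0,D\varphi(\xi_0),D^2\varphi(\xi_0)).
\]}
Let $u(s,\xi):=\Pi_{s,t}\varphi(\xi)$ and $w:=\varphi+|\xi-\xi_0|^4+(F_0+\eps)(t-s)$. On a small closed ball around $\xi_0$, for $s$ close to $t$, we have $Dw\ne0$ and $-\partial_sw>F(s,\xi,Dw,D^2w)$. Also $u\le w$ at $s=t$ and, by continuity, on the boundary of the ball for $s$ close to $t$. A positive maximum of $u-w$ would contradict the subsolution property, so $u\le w$. The lower bound is symmetric.

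\step{3}{For $s>0$ there is a continuous function $\kappa(s,\xi,p)\ge0$, defined for $p\neq0$, such that
\begin{equation}\label{eq:kappa}
F(s,\xi,\lambda p,\lambda X+\mu\,p\otimes p)=\lambda F(s,\xi,p,X)+\mu\,\kappa(s,\xi,p)\qquad(\lambda>0,\ \mu\in\R).
\end{equation}
Moreover, $\kappa(s,\xi,\lambda p)=\lambda^2\kappa(s,\xi,p)$ for all $\lambda\ne0$.}
We drop $(s,\xi)$ from the notation. Take a smooth $\varphi\in\cC_c$ with value $0$, gradient $p$ and Hessian $X$ at $\xi$. Let $h$ be smooth and non-decreasing, with $h(0)=0$, $h'(0)=\lambda$ and $h''(0)=\mu$. Then $h(\varphi)$ has gradient $\lambda p$ and Hessian $\lambda X+\mu\,p\otimes p$ at $\xi$. All these functions are comonotonic. By Steps 1 and 2, the left-hand side of \eqref{eq:kappa} is additive in $(\lambda,\mu)$. Being continuous, it equals $\lambda F(p,X)+\mu\kappa(p,X)$ for some $\kappa(p,X)\ge0$.

If $X\le Y$, then $F(p,X)+\mu\kappa(p,X)\le F(p,Y)+\mu\kappa(p,Y)$ for all real $\mu$, so $\kappa(p,X)=\kappa(p,Y)$. Any two matrices have a common upper bound, so $\kappa$ does not depend on $X$. Continuity of $\kappa$ and the scaling for $\lambda>0$ follow from \eqref{eq:kappa}. Non-negative spreads and Step 2 give $F(p,X)+F(-p,-X)\ge0$. With $X=\mu\,p\otimes p$ and $\mu\to\pm\infty$, this yields $\kappa(-p)=\kappa(p)$.

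\medskip
Since $F$ is positively homogeneous in $(p,X)$ and bounded on bounded sets,
\begin{equation}\label{eq:growth}
|F(s,\xi,p,X)|\le K(|p|+|X|)
\end{equation}
for $\xi$ in any given bounded set, and the same bound holds for the envelopes. If $\kappa(t,\xi_0,\cdot)\equiv0$, then (G) holds at $(t,\xi_0)$. Otherwise there are a unit vector $e$, a constant $\kappa_0>0$ and an open ball $U$ around $\xi_0$ such that $\kappa(t,\cdot,e)\ge2\kappa_0$ on $U$. We consider this case from now on.

\step{4}{Let $\Phi(\xi,\theta)$ be continuous on $\R^d\times\R$, $1$-periodic in $\theta$, zero for large $|\xi|$, and independent of $\theta$ for $\xi$ outside a compact subset of $U$. Put $\varphi_\eta(\xi):=\Phi(\xi,e\cdot\xi/\eta)$ and $\bar\varphi(\xi):=\int_0^1\Phi(\xi,\theta)\,d\theta$. Then $\Pi_{r,t}\varphi_\eta\to\Pi_{r,t}\bar\varphi$ uniformly as $\eta\downarrow0$, for every $r<t$.}
By the Lipschitz property, we may assume that $\Phi$ is smooth. Given a smooth bounded function $\alpha\ge\kappa_0$ on $\R^d$, let $\Psi(\sigma,\xi,\theta)$ be the periodic solution of the heat equation
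\[
\Psi_\sigma=\alpha(\xi)\Psi_{\theta\theta},\qquad\Psi(0,\cdot,\cdot)=\Phi .
\]
Its Fourier series shows that $\Psi$ is smooth, with bounded derivatives for bounded $\sigma\geq0$. Also $|\Psi_{\theta\theta}|\le\|\Phi_{\theta\theta}\|$, and $\Psi_\theta=0$ for $\xi\notin U$. Fix $\eps>0$ and choose, in this order:
\begin{itemize}
\item $R>0$ such that $|\Psi(R,\xi,\theta)-\bar\varphi(\xi)|\le\eps$ for every such $\alpha$, and $\delta:=\eps/R$;
\item $\alpha$ such that $|\alpha-\kappa(t,\cdot,e)|\,\|\Phi_{\theta\theta}\|\le\delta/2$ on $U$;
\item $N$ such that $\|\Phi_\theta\|\,|\rho|-N\rho^4\le\eps$ for all real $\rho$.
\end{itemize}
Let $u(s,\xi):=\Pi_{s,t}\varphi_\eta(\xi)$ and $\sigma:=(t-s)/\eta^2$. For $0\le\sigma\le R$, consider
\[
W(s,\xi,\theta):=u(s,\xi)-\Psi(\sigma,\xi,\theta)-N\Big(\frac{e\cdot\xi}{\eta}-\theta\Big)^4-\delta\sigma .
\]
The quartic penalty is a standard way of handling $p=0$, see Barles and Georgelin \cite{BG}. We claim that $W\le\eps$ for small $\eta$.

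This holds at $s=t$, by the choice of $N$. Take $\chi\in\cC_c$ with $\chi(\xi)\ge|\Phi(\xi,\theta)|$ for all $\xi,\theta$. Outside the support of $\chi$, we have $\Psi=0$ and $u\le\Pi_{s,t}\chi\le\eps$ for small $\eta$. So if the claim fails along a sequence $\eta\downarrow0$, then $W$ attains its maximum at a point $(\hat s,\hat\xi,\hat\theta)$ with $0<\hat s<t$ and $\hat\xi$ in the support of $\chi$. Let $\rho:=e\cdot\hat\xi/\eta-\hat\theta$. All derivatives below are evaluated at the maximum point, and the $O(\cdot)$ terms are uniform in $\eta$. Maximality in $\theta$ gives
\begin{equation}\label{eq:theta}
\Psi_\theta=4N\rho^3,\qquad\Psi_{\theta\theta}\ge-12N\rho^2 .
\end{equation}
In particular, $\rho$ stays bounded.

First keep $\theta=\hat\theta$ fixed. The test function $\Psi(\sigma,\xi,\hat\theta)+N(e\cdot\xi/\eta-\hat\theta)^4+\delta\sigma$ has gradient $O(\eta^{-1})$ and Hessian $12N\rho^2\eta^{-2}e\otimes e+O(1)$. The subsolution property and \eqref{eq:growth} give
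\[
\alpha\Psi_{\theta\theta}+\delta\le12KN\rho^2+O(\eta).
\]
With \eqref{eq:theta}, we get $\delta\le12N(K+\|\alpha\|)\rho^2+O(\eta)$. So $|\rho|$ and $|\Psi_\theta|$ are bounded away from zero. In particular, $\hat\xi\in U$.

Next keep $e\cdot\xi/\eta-\theta=\rho$ fixed. The test function $\Psi(\sigma,\xi,e\cdot\xi/\eta-\rho)+\delta\sigma$ has gradient $\eta^{-1}\Psi_\theta\,q\neq0$, where $q=e+O(\eta)$. Its Hessian is $\eta^{-2}\Psi_{\theta\theta}\,q\otimes q+O(\eta^{-1})$. The subsolution property, Step 3 and \eqref{eq:growth} give
\[
\alpha\Psi_{\theta\theta}+\delta\le\kappa(\hat s,\hat\xi,q)\Psi_{\theta\theta}+O(\eta)=\kappa(t,\hat\xi,e)\Psi_{\theta\theta}+o(1).
\]
By the choice of $\alpha$, this means $\delta\le\delta/2+o(1)$, a contradiction. The claim is proved.

Take $s=t-R\eta^2$ and $\theta=e\cdot\xi/\eta$. The claim gives $\Pi_{s,t}\varphi_\eta\le\bar\varphi+3\eps$. The model $\varphi\mapsto-\Pi_{s,t}(-\varphi)$ has generator $-F(s,\xi,-p,-X)$, which satisfies \eqref{eq:kappa} and \eqref{eq:growth} with the same $\kappa$ and $K$. So the same argument gives $\Pi_{s,t}\varphi_\eta\ge\bar\varphi-3\eps$. For small $\eta$ we have $s>r$, and
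\[
\|\Pi_{r,t}\varphi_\eta-\Pi_{r,t}\bar\varphi\|\le\|\Pi_{s,t}\varphi_\eta-\Pi_{s,t}\bar\varphi\|\le3\eps+\|\bar\varphi-\Pi_{s,t}\bar\varphi\|.
\]
The last term tends to zero with $\eta$, and $\eps$ is arbitrary.

\step{5}{Conclusion.}
Let $I$ be the ideal of $\cC_c$ formed by the functions with support contained in $U$. Let $\varphi_1,\varphi_2\in\cC_c$ be non-negative, with $\varphi_1\wedge\varphi_2\in I$. Choose $\gamma\in I$ with $0\le\gamma\le1$ and $\gamma=1$ on the support of $\varphi_1\wedge\varphi_2$. Choose continuous $1$-periodic functions $m_1,m_2\ge0$ with mean $1$ and $m_1m_2=0$. Put
\[
\Phi_i(\xi,\theta):=\varphi_i(\xi)\big(1-\gamma(\xi)+\gamma(\xi)m_i(\theta)\big).
\]
Then $\Phi_i\ge0$, $\Phi_1\Phi_2=0$, and $\Phi_i$ has mean $\varphi_i$ in $\theta$. Write PCP with strike $0$ for the payoff $(\Phi_1-\Phi_2)(\xi,e\cdot\xi/\eta)$, and let $\eta\downarrow0$. Step 4 gives $\Pi_{r,t}(\varphi_1-\varphi_2)=\Pi_{r,t}\varphi_1+\Pi_{r,t}(-\varphi_2)$. By Lemma \ref{lem:algebra},
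\begin{equation}\label{eq:additive}
\Pi_{r,t}(\varphi+\psi)=\Pi_{r,t}\varphi+\Pi_{r,t}\psi\qquad(\varphi\in\cC_c,\ \psi\in I).
\end{equation}

Thus $\Pi_{r,t}$ is linear on $I$. Every smooth function in $I$ is a difference of two such functions with non-zero gradient at $\xi_0$. So the limit in Step 2 exists for all smooth functions in $I$ and is linear. It vanishes when the gradient and the Hessian vanish at $\xi_0$, because adding such a function does not change $F_0$. Hence $F(t,\xi_0,p,X)=\frac12\tr(aX)+b\cdot p$. Monotonicity in $X$ gives $a\ge0$, and $\frac12ae\cdot e=\kappa(t,\xi_0,e)>0$. This is (L), which clearly excludes (G). The last assertion of the theorem follows from \eqref{eq:additive} and a partition of unity on the support of $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pde}]
Necessity follows from Theorem \ref{th:pde}. If $F$ is linear, the expectation of the payoff under Brownian motion with drift $b$ and covariance $a$ solves \eqref{eq:pde}. By uniqueness, $\Pi_{s,t}$ is linear.

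If $F$ is geometric, we use the classical invariance argument of \cite{CGG}. Let $h$ be a smooth increasing diffeomorphism of $\R$. Composing test functions with $h^{-1}$ shows that $h(u)$ solves \eqref{eq:pde} whenever $u$ does. By uniqueness, $\Pi_{s,t}h(\varphi)=h(\Pi_{s,t}\varphi)$. Taking translations for $h$ shows that $\Pi_{s,t}$ is $1$-Lipschitz. So the identity extends to all continuous non-decreasing $h$, and PCP follows.
\end{proof}

\end{document}
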